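\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\hypersetup{hidelinks}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\Om}{\Omega}
\newcommand{\prt}{\partial}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\Fo}{F_{\circ}}
\newcommand{\uw}{\mathcal{W}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Pk}{\mathcal{P}}
\newcommand{\Lp}{\Delta_{p,F}}
\newcommand{\Wo}{W^{1,p}_0(\Omega)}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

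\title{\bf Positive Solutions of Anisotropic Quasilinear Field Equations in Arbitrary Exterior Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study the Dirichlet problem for $-\Lp u=g(u)$ outside a compact set
$K\subset\Rn$, where $\Lp$ is the $p$-Laplacian of a strongly convex, possibly non-even,
Finsler norm $F$. We prove that a positive solution of finite energy exists for every
obstacle $K$. The result holds for nonlinearities of Berestycki--Lions type, subject to a
mild condition at infinity, when $1<p\le n$, and for all subcritical powers when
$1<p<\infty$. In contrast with the method of Bahri and Lions, the proof needs no
uniqueness, symmetry or isolation property of the solutions in the whole space. These are
replaced by a sharp estimate, showing that the obstacle repels every distant peak,
whatever its profile. We derive it from a ground-state representation with respect to a
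plane wave, and we combine it with a min-max scheme in which the position of the peak is
an independent variable.
\end{abstract}

\section{Introduction}

The subject of this paper is the solvability of the problem
\begin{equation}\label{P}
 -\Lp u=g(u)\ \text{ in }\Om,\qquad u>0\ \text{ in }\Om,\qquad u\in\Wo,
\end{equation}
in an exterior domain, that is, in a connected open set $\Om=\Rn\setminus K$ with $K$
compact. Here $n\ge2$, $1<p<\infty$, and
\[
 \Lp u:=\Div A(\nabla u),\qquad A:=\tfrac1p\nabla F^p,
\]
is the $p$-Laplacian of a positively $1$-homogeneous and strongly convex function $F$,
which need not be even (see \S\ref{ssec:notation}). No regularity is required of $K$.
Setting $G(s):=\int_0^sg$, the solutions of \eqref{P} are critical points of the energy
\[
 J(u):=\int_{\Rn}E(u)\,\dd x,\qquad E(u):=\tfrac1pF^p(\nabla u)-G(u).
\]

For the Laplacian in the whole space, Berestycki and Lions \cite{BL} (see \cite{BGK} for
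$n=2$) found a solution of least energy under almost necessary conditions on $g$. We
denote by $m$ the least energy of a solution of \eqref{P} with $\Om=\Rn$. In other
unbounded domains the answer depends on the geometry, and in a half-space there is no
solution at all \cite{EL}. For an exterior domain and $g(s)=s^{q-1}-s$, Benci and Cerami
\cite{BC} showed that the natural minimization problem has no solution, and they obtained
a solution of higher energy when the obstacle is small. The smallness assumption was
removed by Bahri and Lions \cite{BaL}; see also Bahri and Li \cite{BLi}.

The method of \cite{BLi,BaL} produces a min-max level in the interval $(m,2m)$. At such a
level compactness can be lost only through a single peak which escapes to infinity, and
the profile of this peak is a positive solution in $\Rn$. For a pure power this solution
is unique up to translations, by the symmetry theorem of Gidas, Ni and Nirenberg
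\cite{GNN} and the uniqueness theorem of Kwong \cite{Kw}. Its energy is therefore $m$, and
no loss occurs. The method has been extended to asymptotically linear and to non-homogeneous
superlinear terms \cite{CM,KM,MP}, for which $g(s)/s$ is monotone and the problem in
$\Rn$ has a unique positive solution, or at least an isolated least energy level. Such
information is rarely available. Uniqueness actually fails for certain sums of two
subcritical powers in $\R^3$ \cite{DPG}.

The quasilinear theory is less complete. For the Euclidean $p$-Laplacian with a power
nonlinearity we refer to \cite{Al,CU}, and for the description of Palais--Smale sequences
to \cite{MS}. Finsler equations in exterior domains have been studied in \cite{EMT} in the
different context of singular nonlinearities. For a general $F$ the method of moving
planes cannot be used, since $\Lp$ is not invariant under reflections. As far as we know,
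the solvability of \eqref{P} for an arbitrary obstacle was open for non-Euclidean norms,
even when $p=2$ and $g$ is a power, and for the Euclidean $p$-Laplacian with a general
nonlinearity.

We shall assume that $g\in C([0,\infty))$ satisfies the following conditions, where
$p^*:=np/(n-p)$ if $p<n$ and $p^*:=\infty$ otherwise.
\begin{itemize}
\item[(g1)] $g(s)=-s^{p-1}+O(s^{p-1+\sigma})$ as $s\to0$, for some $\sigma>0$.
\item[(g2)] $G(s_0)>0$ for some $s_0>0$.
\item[(g3)] One of the following holds:
 \begin{itemize}
 \item[(a)] $g(s_1)\le0$ for some $s_1\ge s_0$;
 \item[(b)] $g(s)/s^{p-1}$ has a finite limit as $s\to\infty$;
 \item[(c)] $0<q_0G(s)\le sg(s)\le Cs^q$ for all large $s$, where $p<q_0\le q<p^*$.
 \end{itemize}
\end{itemize}
Our main result reads as follows.

\begin{theorem}\label{main}
Let $n\ge2$ and $1<p\le n$, and let $g$ satisfy \emph{(g1)--(g3)}. Then, for every $F$ and
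every exterior domain $\Om$, problem \eqref{P} has a solution $u$. In cases \emph{(b)}
and \emph{(c)} it can be chosen so that $J(u)<2m$.
\end{theorem}

The coefficient $-1$ in (g1) is a normalization, and (g2) is necessary already when
$\Om=\Rn$. Theorem~\ref{main} applies to every finite sum of powers which satisfies (g1)
and (g2) and whose leading term is subcritical or negative. For $p=2$ it includes the
cubic--quintic, bistable and saturable nonlinearities. Apart from ensuring subcritical
growth, (g3) is used only in Lemma~\ref{lem-bounded}, to bound the energy near $K$.

In the range $p>n$ we do not treat general nonlinearities. For powers, however, the
restriction on $p$ is not needed.

\begin{theorem}\label{power}
Let $n\ge2$, $1<p<\infty$, $p<q<p^*$ and $g(s)=s^{q-1}-s^{p-1}$. Then, for every $F$ and
every exterior domain $\Om$, problem \eqref{P} has a solution with $J(u)<2m$.
\end{theorem}

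Both theorems rest on an estimate of the force which the obstacle exerts on a distant
peak. To state it, let $\Fo$ be the polar of $F$ and set
\begin{gather*}
 d_z(x):=\Fo(z-x),\qquad \uw_r(z):=\{d_z<r\},\\
 \mu:=(p-1)^{-1/p},\qquad \nu:=\frac{n-1}{p(p-1)},\qquad
 \Gamma(r):=(1+r)^{-\nu}e^{-\mu r}.
\end{gather*}
By (g1) we can fix $\delta>0$ such that
\begin{equation}\label{delta}
 |g(s)+s^{p-1}|\le\tfrac12s^{p-1}\qquad\text{for }0\le s\le2\delta .
\end{equation}
Given $\rho,\delta_0>0$ and a point $z$ with $\overline{\uw_\rho(z)}\subset\Om$, let
$\Pk(z)$ be the set of the nonnegative functions $u\in\Wo\cap C(\Om)$ such that
\[
 -\Lp u=g(u)\ \text{ and }\ u\le\delta\ \text{ in }\Om\setminus\overline{\uw_\rho(z)},
 \qquad u\ge\delta_0\ \text{ on }\prt\uw_\rho(z).
\]
No equation is imposed inside $\uw_\rho(z)$. For $u\in\Pk(z)$ we define
\begin{equation}\label{force}
 \Fc[u]:=\int_{\Rn}\Big(E(u)\nabla\chi-\big(A(\nabla u)\cdot\nabla\chi\big)\nabla u\Big)\,\dd x,
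\end{equation}
where $\chi\in C^1_c(\Rn\setminus\overline{\uw_\rho(z)})$ equals $1$ near $K$. By
\eqref{poh} below, this vector does not depend on $\chi$. Finally, we call $K$
\emph{removable} if $\Wo=W^{1,p}(\Rn)$.

\begin{theorem}[repulsion of a distant peak]\label{repulsion}
Let $n\ge2$ and $1<p<\infty$. Assume that \emph{(g1)} holds and that $K$ is not
removable. For all $\rho,\delta_0>0$ there exists $C>0$ such that, if $\Fo(z)\ge C$ and
$u\in\Pk(z)$, then
\begin{equation}\label{rep}
 \frac1C\,\Gamma^p\big(\Fo(z)\big)\le\frac{z}{\Fo(z)}\cdot\Fc[u]\le C\,\Gamma^p\big(\Fo(z)\big).
\end{equation}
\end{theorem}

If $u\in\Pk(z)$ solves the equation in all of $\Om$, then $\Fc[u]=0$. Hence a solution
with a single peak cannot be located far from the obstacle. This conclusion is independent
of the profile of the peak, and for this reason it can take the place of uniqueness.

Let us describe the proofs. Near $K$ the tail of a distant peak, suitably normalized,
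converges to a solution $v$ of $\Lp v=v^{p-1}$ which is dominated by a plane wave $\phi$.
This equation is nonlinear unless $p=2$ and $F^2$ is a quadratic form, so neither
superposition nor a Green function is at our disposal. We use $\phi$ as a ground state
instead. The force is then bounded from below by a weighted integral of the remainder in
the convexity inequality for $F^p$, because all the terms of first order in
$\nabla(v/\phi)$ cancel. The convergence of this integral follows from a Liouville theorem
and a Hardy inequality with exponential weight.

The force in \eqref{rep} is exponentially small, so that it gives no information on
Palais--Smale sequences. We therefore work with exact solutions of approximating
problems. In these problems the nonlinearity is damped far from a point $y$, somewhat as
in the penalization of del Pino and Felmer \cite{dPF}, but $y$ is an additional unknown.
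Stationarity with respect to $y$ is an exact balance of forces, which by
Theorem~\ref{repulsion} prevents a single peak from escaping. Two peaks are excluded by
keeping the level below $2m$, and here we follow the idea of \cite{BLi,BaL}. We use the
maximum of two ground states rather than their sum, which makes the interaction
independent of any convexity property of $G$. The size of the damping is selected by the
monotonicity trick of Struwe \cite{St} and Jeanjean \cite{Je}.

The plan of the paper is the following. Section~\ref{sec:prelim} contains the notation,
the local and decay estimates, and what we need about the problem in $\Rn$.
Theorem~\ref{repulsion} is proved in Section~\ref{sec:force}. In
Section~\ref{sec:approx} we solve the approximating problems, and in
Section~\ref{sec:limit} we deduce Theorems~\ref{main} and \ref{power}.

\section{Preliminaries}\label{sec:prelim}

We collect here the properties of $F$ and of the operator $\Lp$ on which the proofs rely.
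Functions in $\Wo$ are extended by zero, $\|\cdot\|$ is the norm of $W^{1,p}(\Rn)$, and
$B_r(x)$ is a Euclidean ball. Integrals are taken over $\Rn$ unless otherwise indicated.
We write $f_1\asymp f_2$ if $cf_1\le f_2\le Cf_1$ with positive constants $c,C$.

\subsection{Notation and basic facts}\label{ssec:notation}

We assume that $F\in C^2(\Rn\setminus\{0\})$ is positive and positively $1$-homogeneous,
and that $\nabla^2F^2$ is positive definite in $\Rn\setminus\{0\}$. The polar function
$\Fo(x):=\sup_{F(\xi)\le1}x\cdot\xi$ has the same properties (see e.g.\ \cite{Schn}), and
for $x\ne0$
\begin{equation}\label{polar}
 F\big(\nabla\Fo(x)\big)=1,\qquad A\big(\nabla\Fo(x)\big)=\frac{x}{\Fo(x)},\qquad
 \nabla\Fo(x)\cdot x=\Fo(x).
\end{equation}
It follows that, if $v$ is a positive $C^2$ function of $r=d_z(x)$ and
$\kappa:=-v'/v>0$, then
\begin{equation}\label{radial}
 \Lp v=\Big((p-1)\kappa^p-(p-1)\kappa^{p-2}\kappa'-\frac{n-1}{r}\,\kappa^{p-1}\Big)v^{p-1}.
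\end{equation}

The next lemma describes the remainder
\[
 \D(\xi,\xi'):=F^p(\xi)-F^p(\xi')-pA(\xi')\cdot(\xi-\xi').
\]
Estimates of this kind underlie the ground-state representation of the $p$-Laplacian
\cite{AH,PTT}. For even norms the lower bound is contained in \cite[Lemma~2.2]{dBPP}, from
which we take the estimate of the Hessian.

\begin{lemma}\label{lem-convex}
We have $\nabla A(\xi)\asymp|\xi|^{p-2}\,\mathrm{Id}$ for $\xi\neq0$, and for all
$\xi,\xi'\in\Rn$
\begin{equation}\label{convex}
 \D(\xi,\xi')\asymp(|\xi|+|\xi'|)^{p-2}|\xi-\xi'|^2,\qquad
 |A(\xi)-A(\xi')|\,|\xi-\xi'|\le C\,\D(\xi,\xi').
\end{equation}
\end{lemma}

\begin{proof}
The first assertion follows from
$\nabla A=F^{p-2}\big(\nabla^2(\frac12F^2)+(p-2)\nabla F\otimes\nabla F\big)$, since
$\nabla F\otimes\nabla F\le\nabla^2(\frac12F^2)$ by the convexity of $F$. As $p-2>-1$, the
integral of $|\xi'+t(\xi-\xi')|^{p-2}$ over $t\in(0,1)$, with or without the weight $1-t$,
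is comparable to $(|\xi|+|\xi'|)^{p-2}$. Thus Taylor's formula gives \eqref{convex} when
the segment $[\xi',\xi]$ avoids the origin, and the general case follows by continuity.
\end{proof}

The non-removability of $K$ will enter only through the following observation.

\begin{lemma}\label{lem-removable}
If a sequence $v_k\in\Wo$ converges weakly in $W^{1,p}_{\loc}(\Rn)$ to a positive function
$v\in C^\infty(\Rn)$, then $K$ is removable.
\end{lemma}

\begin{proof}
Every $\varphi\in C_c^\infty(\Rn)$ is the weak limit of the functions $\varphi v_k/v\in\Wo$.
\end{proof}

\subsection{Local estimates and the Pohozaev identity}\label{ssec:local}

Let $0\le u\in\Wo$ solve $-\Lp u=bu^{p-1}$ in $\Om\cap B_2(x)$, with $b\in L^r$ for some
$r>\max\{1,n/p\}$. Using $\varphi\min\{u/\e,1\}$ as a test function and letting $\e\to0$,
one sees that $u$ is a subsolution in the whole of $B_2(x)$. Hence, by \cite{Se,Tr},
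\begin{equation}\label{local}
 \|u\|_{L^\infty(B_1(x))}+\|\nabla u\|_{L^p(B_1(x))}\le C\|u\|_{L^p(B_2(x))},
\end{equation}
where $C$ depends on $b$ only through $\|b\|_{L^r}$ and does not depend on $K$. If $b$ is
bounded, the nonnegative solutions of $-\Lp u=bu^{p-1}$ in an open set satisfy the
interior Harnack inequality \cite{Se} and interior $C^{1,\al}$ estimates \cite{To}. By
homogeneity, the latter are linear in $\sup u$.

We split off the part of $g$ which is able to sustain a peak, by setting
\[
 h(s):=\big(g(s)+\tfrac12s^{p-1}\big)_+,\qquad H(s):=\int_0^sh .
\]
For $s<0$ we put $g(s):=|s|^{p-1}$ and $h(s):=0$. By \eqref{delta},
\begin{equation}\label{split}
 h=H=0\ \text{ on }(-\infty,2\delta],\qquad
 sg(s)\le sh(s)-\tfrac12|s|^p,\qquad G(s)\le H(s)-\tfrac1{2p}|s|^p .
\end{equation}
For $a\in C^1(\Rn)$ with $0\le a\le1$ we shall consider the damped equation
\begin{equation}\label{damped}
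 -\Lp u=g(u)-a\,h(u),
\end{equation}
whose energy density is $E_a(u):=E(u)+aH(u)$. By the Pohozaev identity for $C^1$
solutions of equations with a strictly convex Lagrangian \cite{DMS}, if $u\in C^1(U)$
solves \eqref{damped} in an open set $U$, then
\begin{equation}\label{poh}
 \int\Big(E_a(u)\Div X-\sum_{i,j}A_i(\nabla u)\,\prt_iX_j\,\prt_ju\Big)\dd x
 =-\int H(u)\,X\cdot\nabla a\,\dd x
\end{equation}
for every $X\in C^1_c(U;\Rn)$. Suppose that $U=\Om$, that $u\in\Wo$ is bounded and that
$|x||\nabla a|$ is bounded. Cutting off at infinity, we then obtain \eqref{poh} for every
$C^1$ field $X$ which vanishes near $K$ and has bounded derivatives.

\subsection{Decay estimates}

It will be important that the upper and the lower bound in the next lemma contain the
same power of the distance.

\begin{lemma}\label{lem-decay}
Assume \emph{(g1)}. There exist $C$ and $L_0$, depending only on $n,p,F,g,\rho,\delta$ and
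$\delta_0$, such that, if $u\in\Pk(z)$, $L\ge L_0$ and $\uw_L(z)\subset\Om$, then
\[
 u\le C\,\Gamma(d_z)\ \text{ in }\{d_z\ge\rho\},\qquad
 u\ge C^{-1}\Gamma(d_z)\ \text{ in }\{\rho\le d_z\le L-1\}.
\]
\end{lemma}

\begin{proof}
Write $r=d_z$. In $\Om\cap\{r>\rho\}$ we have $\Lp u=bu^{p-1}$, with
$\frac12\le b\le\frac32$ and $|b-1|\le Cu^\sigma$. Since $b>0$, this equation satisfies the
weak comparison principle. By \eqref{radial}, $\delta\exp(-2^{-1/p}\mu(r-\rho))$ is a
supersolution, and so it bounds $u$ from above. In particular $|b-1|\le r^{-2}$ for
$r\ge\rho_1$, where $\rho_1>\rho$ depends only on the data.

Now let $\Gamma_\pm(r):=r^{-\nu}\exp(-\mu r\mp r^{-1/2})$, for which
$\kappa=\mu+\nu r^{-1}\mp\frac12r^{-3/2}$. By the choice of $\mu$ and $\nu$, \eqref{radial}
gives
\[
 \Lp\Gamma_\pm=\Big(1\mp\tfrac12p(p-1)\mu^{p-1}r^{-3/2}+O(r^{-2})\Big)\Gamma_\pm^{p-1}.
\]
After increasing $\rho_1$, the function $\Gamma_+$ is a supersolution and $\Gamma_-$ is a
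subsolution for $r>\rho_1$. We take $L_0:=\rho_1+2$. Comparison with a multiple of
$\Gamma_+$ yields the upper bound.

For a large constant $\kappa$, the function
$\delta_0(e^{-\kappa(r-\rho)}-e^{-\kappa(\rho_1+1-\rho)})$ is a subsolution in
$\{\rho<r<\rho_1+1\}$, whence $u\ge c$ in $\{\rho\le r\le\rho_1\}$. Comparing $u$ with a
multiple of the subsolution $\Gamma_-(r)-\Gamma_-(L)$ in $\{\rho_1<r<L\}$ we obtain the
lower bound, because $\Gamma_-(L)\le e^{-\mu}\Gamma_-(r)$ for $r\le L-1$.
\end{proof}

\subsection{The problem in the whole space}\label{ssec:whole}

In this subsection, and in Sections~\ref{sec:approx} and \ref{sec:limit}, we work under
the hypotheses of Theorem~\ref{main} or of Theorem~\ref{power}. We may assume that (b) or
(c) holds. Indeed, in case (a) we replace $g(s)$ by $g(s_1)(s/s_1)^{p-1}$ for $s>s_1$. The
new function satisfies (b), and the test function $(u-s_1)_+$ shows that every solution of
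the new problem is bounded by $s_1$. Thus, for some $q\in(p,p^*)$,
\begin{equation}\label{growth}
 |g(s)|\le C(|s|^{p-1}+|s|^{q-1}),\qquad 0\le sh(s)+H(s)\le C(s-\delta)_+^q,
\end{equation}
and $J$ is of class $C^1$ on $W^{1,p}(\Rn)$.

Every solution $u\in\Wo$ of \eqref{damped} is nonnegative, as one sees by testing with
$\min\{u,0\}$. By \eqref{growth} and the Sobolev inequality, it satisfies \eqref{local} at
every point, with a constant controlled by $\|u\|$. Hence $u$ is bounded and tends to zero
at infinity, and the interior estimates of \S\ref{ssec:local} apply to it. In particular
$u>0$ in $\Om$ unless $u=0$.

Set $T(u):=\int F^p(\nabla u)\,\dd x$ and $V(u):=\int G(u)\,\dd x$. If $w$ solves
\eqref{P} in $\Rn$, then \eqref{poh} with $X=x$ gives
\begin{equation}\label{poh-Rn}
 J(w)=\frac1n\,T(w),\qquad V(w)=\frac{n-p}{np}\,T(w).
\end{equation}
The following proposition adapts to $\Lp$ the arguments of \cite{BGK,BL} and of Jeanjean
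and Tanaka \cite{JT}.

\begin{proposition}\label{prop-ground}
Problem \eqref{P} in $\Rn$ has a solution $\omega$ of least energy $m>0$, and
\begin{equation}\label{omega}
 \omega\asymp\Gamma(d_0),\qquad|\nabla\omega|\le C\omega .
\end{equation}
For every $\tau\in(0,1)$ there are continuous functions $\al_t\ge0$ and $s_t>0$ of
$t\in[0,1]$ such that $\omega_t:=\al_t\,\omega(\cdot/s_t)$ satisfies
\[
 \omega_0=0,\qquad J(\omega_1)\le-m-2,\qquad J(\omega_t)\le m,
\]
and $J(\omega_t)=m$ only if $\al_t=1$ and $|s_t-1|\le\tau$.
\end{proposition}

\begin{proof}
Let first $p\le n$. We minimize $T$ among the functions $w\ne0$ with $V(w)\ge V_0$, where
$V_0:=1$ if $p<n$ and $V_0:=0$ if $p=n$. Such functions exist by (g2). Passing to positive
parts and then to convex rearrangements \cite{AFLT,VS}, we find a minimizing sequence
$w_j$ of nonnegative nonincreasing functions of $d_0$. If $p=n$ we normalize
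$\|w_j\|_{L^p}=1$ by a dilation. By \eqref{split},
\begin{equation}\label{Hlower}
 V_0+\tfrac1{2p}\|w_j\|_{L^p}^p\le\int H(w_j)\,\dd x,
\end{equation}
and for $p<n$ the right-hand side is at most $C\|w_j\|_{L^{p^*}}^{p^*}$. So in both cases
$w_j$ is bounded in $W^{1,p}(\Rn)$, and a subsequence converges weakly and a.e.\ to some
$w$. Since $w_j\le C|x|^{-n/p}$, the functions $H(w_j)$ are supported in a fixed ball, and
$\int H(w_j)\to\int H(w)$. Hence $w\ne0$ by \eqref{Hlower}, and $w$ is a minimizer by
Fatou's lemma applied to $H-G$.

Since $g(w)\not\equiv0$ by \eqref{delta}, we have $-\Lp w=\lambda g(w)$ with
$\lambda\ge0$, and $\lambda\neq0$ because $w\ne0$. A dilation $\omega$ of $w$ therefore
solves \eqref{P}. If $p=n$, it minimizes $T$ on $\{V\ge0\}\setminus\{0\}$. If $p<n$, it
minimizes $TV^{(p-n)/n}$ on $\{V>0\}$. In both cases it has least energy by
\eqref{poh-Rn}.

To construct the path we write
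\[
 j(\al,s):=J\big(\al\,\omega(\cdot/s)\big)=\frac{nm}{p}\,\al^ps^{n-p}-s^nV(\al\omega),
 \qquad V(\omega)=\frac{n-p}{p}\,m .
\]
If $p<n$, then $j(1,\cdot)$ has a strict global maximum at $s=1$. We let $(\al_t,s_t)$ run
along the polygonal line with vertices $(0,\underline s)$, $(1,\underline s)$,
$(1,\overline s)$, where $\underline s$ is small and $\overline s$ is large.

If $p=n$, then $j(1,\cdot)\equiv m$. The derivative of $V(\al\omega)$ at $\al=1$ is
$\int g(\omega)\omega=nm$, so that $\prt_\al j(1,s)=nm(1-s^n)$. Hence we can choose
$\al_-<1<\al_+$ with $V(\al_-\omega)<0<V(\al_+\omega)$, and such that $j<m$ on
$[\al_-,1)\times\{1-\tau\}$ and on $(1,\al_+]\times\{1+\tau\}$. We take the polygonal line
with vertices
\[
 (0,\underline s),\ (\al_-,\underline s),\ (\al_-,1-\tau),\ (1,1-\tau),\ (1,1+\tau),\
 (\al_+,1+\tau),\ (\al_+,\overline s).
\]

Let now $p>n$, so that $g(s)=s^{q-1}-s^{p-1}$. The same rearrangement provides a minimizer
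of $T(w)+\|w\|_{L^p}^p$ on $\{\|w_+\|_{L^q}=1\}$, and a multiple $\omega$ of it is a
solution of least energy. The function $\al\mapsto J(\al\omega)$ has a strict global
maximum at $\al=1$ and tends to $-\infty$, so we can take $s_t\equiv1$.

Finally, \eqref{omega} follows from Lemma~\ref{lem-decay} with $K=\emptyset$ and from the
interior estimates.
\end{proof}

\section{The force of the obstacle: proof of Theorem~\ref{repulsion}}\label{sec:force}

Let $u_k\in\Pk(z_k)$, with $L_k:=\Fo(z_k)\to\infty$ and $\theta_k:=z_k/L_k\to\theta$. It
is enough to show that a subsequence of $\theta_k\cdot\Fc[u_k]/\Gamma^p(L_k)$ has a
finite and positive limit. We first identify the limit and bound it from below through a
ground-state representation. We then justify the use of a test function without compact
support in this bound.

\medskip\noindent\emph{Step 1: the limit problem.}
Set
\[
 \eta:=\mu\nabla\Fo(\theta),\qquad\phi(x):=e^{\eta\cdot x}.
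\]
By \eqref{polar},
\begin{equation}\label{eta}
 F(\eta)=\mu,\qquad A(\eta)=\mu^{p-1}\theta,\qquad\eta\cdot\theta=\mu .
\end{equation}
Moreover $d_{z_k}(x)-L_k\to-\eta\cdot x/\mu$, and hence
$\Gamma(d_{z_k})/\Gamma(L_k)\to\phi$, locally uniformly. Lemma~\ref{lem-decay} applies with
$L=L_k-\max_K\Fo$. By the estimates of \S\ref{ssec:local}, a subsequence of
$v_k:=u_k/\Gamma(L_k)$ converges to a function $v$, weakly in $W^{1,p}_\loc(\Rn)$ and
strongly in $C^1_\loc(\Om)$. By (g1) we have $\Lp v=v^{p-1}$ in $\Om$. Writing
$\Pi_t:=\{x:\eta\cdot x>t\}$, we also have, for some $t_0$ with $\Pi_{t_0}\subset\Om$,
\begin{equation}\label{vbounds}
 0\le v\le C\phi\ \text{ in }\Rn,\qquad\|\nabla v\|_{L^p(B_1(x))}\le C\phi(x),\qquad
 v\ge C^{-1}\phi\ \text{ in }\Pi_{t_0}.
\end{equation}
Passing to the limit in \eqref{force} we obtain
\begin{equation}\label{Phi}
 \Phi:=\lim_{k\to\infty}\frac{\theta_k\cdot\Fc[u_k]}{\Gamma^p(L_k)}
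 =\int\Big(\tfrac1p\big(F^p(\nabla v)+v^p\big)\theta-\prt_\theta v\,A(\nabla v)\Big)\cdot\nabla\chi\,\dd x
\end{equation}
for every $\chi\in C^1_c(\Rn)$ equal to $1$ near $K$, where
$\prt_\theta:=\theta\cdot\nabla$. We have to prove that $\Phi>0$.

\medskip\noindent\emph{Step 2: the ground-state representation.}
Let $D:=\D(\nabla v,v\eta)\ge0$, and note that $\nabla v-v\eta=\phi\nabla(v/\phi)$. By
\eqref{eta}, and since $(p-1)\mu^p=1$,
\begin{equation}\label{D}
 D=F^p(\nabla v)+v^p-\mu^{p-1}\prt_\theta(v^p).
\end{equation}
Let $\chi\ge0$ be as in \eqref{Phi}. We test the equation of $u_k$ with $\chi u_k$ and
divide by $\Gamma^p(L_k)$. Since $\nabla\chi$ is compactly supported in $\Om$, lower
semicontinuity gives
\[
 \int\chi\big(F^p(\nabla v)+v^p\big)\dd x+\int vA(\nabla v)\cdot\nabla\chi\,\dd x\le0 .
\]
Integrating the last term of \eqref{D} by parts, we can rewrite this as
\begin{equation}\label{picone}
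 \int\chi D\,\dd x+\int v\big(A(\nabla v)-A(v\eta)\big)\cdot\nabla\chi\,\dd x\le0 .
\end{equation}
On the other hand, \eqref{D} shows that
$\frac1p(F^p(\nabla v)+v^p)\theta=\frac1pD\,\theta+\prt_\theta v\,A(v\eta)$. Adding $\mu$
times the left-hand side of \eqref{picone} to the integral in \eqref{Phi}, we get
\[
 \Phi\ge\mu\int\chi D\,\dd x
 +\int\Big(\tfrac1pD\,\theta-(\prt_\theta v-\mu v)\big(A(\nabla v)-A(v\eta)\big)\Big)\cdot\nabla\chi\,\dd x .
\]
As $\prt_\theta v-\mu v=\theta\cdot(\nabla v-v\eta)$, the second inequality in
\eqref{convex} yields
\begin{equation}\label{key}
 \Phi\ge\int\big(\mu\chi-C_1|\nabla\chi|\big)D\,\dd x,\qquad C_1=C_1(n,p,F).
\end{equation}
The bracket is positive if $\chi$ decays at a small exponential rate. However,
\eqref{vbounds} allows $D$ to grow like $\phi^p$, so we need more information on $v$ in
$\Pi_{t_0}$.

\medskip\noindent\emph{Step 3: a Liouville theorem.}
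In $\Pi_{t_0}$ the function $\psi:=\log v$ satisfies
\begin{equation}\label{psi}
 \Div A(\nabla\psi)+(p-1)F^p(\nabla\psi)=1,\qquad|\psi-\eta\cdot x|\le C_2 .
\end{equation}
In the open set where its gradient does not vanish, any $C^1$ solution of this equation
belongs to $W^{2,2}_\loc$, by the method of difference quotients. Since
$\nabla A(\xi)\xi=(p-1)A(\xi)$, its directional derivatives satisfy there
\begin{equation}\label{lin}
 \Div\big(e^{p\psi}\,\nabla A(\nabla\psi)\,\nabla\prt_\beta\psi\big)=0,\qquad\beta\in\Rn .
\end{equation}
We claim that
\begin{equation}\label{gradlimit}
 \sup_{\Pi_t}|\nabla\psi-\eta|\to0\qquad\text{as }t\to\infty .
\end{equation}

Let $\mathcal S$ be the set of the functions $\Psi\in C^1(\Rn)$ which satisfy \eqref{psi}
in $\Rn$. It is invariant under the maps $\Psi\mapsto\Psi(\cdot+x_0)-\eta\cdot x_0$. It is
also compact in $C^1_\loc(\Rn)$, by the interior estimates applied to $e^\Psi$. For the
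same reason, if $\eta\cdot x_j\to\infty$, a subsequence of $\psi(\cdot+x_j)-\eta\cdot x_j$
converges in $C^1_\loc$ to an element of $\mathcal S$. So \eqref{gradlimit} follows once
we show that $\nabla\Psi\equiv\eta$ for every $\Psi\in\mathcal S$.

Let $\beta\perp\eta$, and choose $\Psi\in\mathcal S$ for which $M:=\prt_\beta\Psi(0)$ is
maximal. By invariance, $\prt_\beta\Psi\le M$ in $\Rn$. Suppose that $M>0$. Then
$\nabla\Psi\neq0$ near the closed set $\{\prt_\beta\Psi=M\}$, and this set is open by
\eqref{lin} and the strong maximum principle \cite[Theorem~8.19]{GT}. Hence
$\prt_\beta\Psi\equiv M$, which is impossible because $\Psi$ is bounded on the line
$\R\beta$. Thus $M\le0$. Applying this to $\pm\beta$, we conclude that every
$\Psi\in\mathcal S$ has the form $P(\eta\cdot x)$.

Where $P'>0$, the function $Y:=(P')^{p-1}$ solves
\[
 Y'=(p-1)\big(1-Y^{p/(p-1)}\big),
\]
by \eqref{eta} and \eqref{psi}. In particular, if $P'$ is positive at some point, it
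remains positive to the right of it. Since $P(t)-t$ is bounded, it follows that $P'>0$ on
$\R$. The only positive bounded solution of the last equation on $\R$ is $Y\equiv1$, and
\eqref{gradlimit} is proved.

\medskip\noindent\emph{Step 4: integrability of the remainder.}
Fix $t_1>t_0$ such that $|\nabla\psi-\eta|\le|\eta|/2$ in $\Pi_{t_1}$. There the
coefficient matrix in \eqref{lin} is comparable to $\phi^p\,\mathrm{Id}$. For a unit
vector $\beta$ and $\tau>0$ let
\[
 w:=\big(\beta\cdot(\nabla\psi-\eta)-\tau\big)_+ .
\]
For $f$ of compact support, the identity
$p|\eta|^2\int\phi^pf^2=-2\int\phi^pf\,\eta\cdot\nabla f$ implies the Hardy inequality
$\int\phi^pf^2\le C\int\phi^p|\nabla f|^2$. Combining it with the Caccioppoli inequality
for \eqref{lin}, we get
\begin{equation}\label{cacc}
 \int\phi^pw^2\varphi^2\,\dd x\le C\int\phi^p|\nabla(w\varphi)|^2\,\dd x
 \le C_3\int\phi^pw^2|\nabla\varphi|^2\,\dd x,\qquad\varphi\in C_c^1(\Pi_{t_1}),
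\end{equation}
with $C_3$ independent of $\tau$.

Choose $\kappa>0$ with $C_1\kappa\le\mu/2$ and $C_3\kappa^2\le1$. Let $\zeta$ be a smooth,
positive, exponentially decaying function such that $\zeta=1$ near $K$ and
$|\nabla\zeta|\le\kappa\zeta$. Let $\varrho$ be a smooth function of $\eta\cdot x$ which
vanishes outside $\Pi_{t_1+1}$ and equals $1$ in $\Pi_{t_1+2}$. By \eqref{gradlimit}, $w$
vanishes in $\Pi_t$ for large $t$, so that $\phi^pw^2$ is bounded in $\Pi_{t_1}$. By
approximation we may therefore take $\varphi=\varrho\,\zeta^{1/2}$ in \eqref{cacc}, and
all the integrals are finite. This gives
\[
 \frac12\int\phi^pw^2\varrho^2\zeta\,\dd x\le2C_3\int\phi^pw^2|\nabla\varrho|^2\zeta\,\dd x\le C,
\]
with $C$ independent of $\tau$, because $\phi$ is bounded on the support of
$\nabla\varrho$. We let $\tau\to0$ and take for $\beta$ the coordinate vectors and their
opposites. By \eqref{convex}, in $\Pi_{t_1}$ we have
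$D=v^p\,\D(\nabla\psi,\eta)\le C\phi^p|\nabla\psi-\eta|^2$. Hence $\zeta D$ is integrable
on $\Pi_{t_1+2}$. It is integrable on the complementary half-space by \eqref{vbounds}.

\medskip
We can now take $\chi=\zeta\chi_1(\cdot/R)$ in \eqref{key}, where $\chi_1$ is a standard
cut-off function, and let $R\to\infty$. The result is
\[
 \Phi\ge\frac\mu2\int\zeta D\,\dd x .
\]
If the right-hand side were zero, then $\nabla(v/\phi)=0$ a.e.\ in $\Rn$, and $v$ would be
a positive multiple of $\phi$ by \eqref{vbounds}. By Lemma~\ref{lem-removable}, $K$ would
be removable. Hence $\Phi>0$, and the proof of Theorem~\ref{repulsion} is complete.

\section{The approximating problems}\label{sec:approx}

We begin by constructing a family of mountain pass paths in $\Wo$, one for each point
$y\in\Rn$, with energy below $2m$.

\begin{proposition}\label{prop-family}
There exist $c_0<2m$, $C>0$ and a continuous map $\gamma:\Rn\times[0,1]\to\Wo$ such that,
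for all $y$ and $t$,
\begin{itemize}
\item[(i)] $\gamma(y,0)=0$, $\ J(\gamma(y,1))\le-1\ $ and $\ J(\gamma(y,t))\le c_0$;
\item[(ii)] $0\le\gamma(y,t)\le C$ in $\Rn$, and $\gamma(y,t)\le\delta$ outside $B_C(y)$.
\end{itemize}
\end{proposition}

The proof uses an elementary property of Wulff shapes, which requires $n\ge2$.

\begin{lemma}\label{lem-volume}
As $r,r'\to\infty$, the volume of $\uw_{r+1}(z)\cap\uw_{r'+1}(z')$ tends to infinity,
uniformly over the points $z,z'$ such that
$\overline{\uw_r(z)}\cap\overline{\uw_{r'}(z')}\neq\emptyset$.
\end{lemma}

\begin{proof}
We may assume that both closures contain the origin. Fix a large $L$. If $r$ is large
enough, there is a unit vector $\beta$ such that $\uw_{r+1}(z)$ contains
$\{|x|<L,\ \beta\cdot x<c\}$, where $c=c(F)>0$. This is clear if $d_z(0)\le r/2$, and
otherwise it follows from the bound $d_z(x)\le r+\nabla d_z(0)\cdot x+CL^2/r$ for $|x|<L$.
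Let $\beta'$ be the corresponding vector for $\uw_{r'+1}(z')$. Since $n\ge2$, there is a
unit vector $\beta''$ with $\beta\cdot\beta''=0$ and $\beta'\cdot\beta''\le0$. The
intersection then contains the $c$-neighbourhood of the segment $[0,L\beta''/2]$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-family}]
Fix $\xi_0$ with $\Fo(\xi_0)=1$. Pushing the hypersurface $\{\Fo=1\}$ slightly outwards
near $\xi_0$, we obtain a continuous radial graph $\Sigma\subset\{\Fo\ge1\}$ with two
properties: $\xi_0\notin\Sigma$, and each $\xi\in\Sigma$ satisfies $\Fo(\xi)=1$ or
$\Fo(\xi-\xi_0)\le\frac12$. If $\tau\in(0,\frac14)$ is small enough, then for all
$\xi\in\Sigma$ and $s,s'\in[1-2\tau,1+2\tau]$
\begin{equation}\label{touch}
 |s\xi-s'\xi_0|\ge c>0,\qquad
 \overline{\uw_s(s\xi)}\cap\overline{\uw_{s'}(s'\xi_0)}\ne\emptyset .
\end{equation}
Indeed, the intersection contains $0$ if $\Fo(\xi)=1$, and it contains $s'\xi_0$
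otherwise.

Let $\omega_t$ be the path given by Proposition~\ref{prop-ground} for this $\tau$, and let
$\hat s_t$ be the point of $[1-2\tau,1+2\tau]$ nearest to $s_t$. Fix
$\chi\in C_c^\infty(\Rn)$ with $0\le\chi\le1$ and $\chi=1$ near $K$. For large $R$,
$\xi\in\Sigma$ and $t,t'\in[0,1]$ set
\[
 w:=\omega_t(\cdot-\hat s_tR\xi),\qquad w':=\omega_{t'}(\cdot-\hat s_{t'}R\xi_0),\qquad
 U(t,t',\xi):=(1-\chi)\max\{w,w'\}.
\]
The map $U$ is continuous with values in $\Wo$, since the lattice operations are
continuous in $W^{1,p}(\Rn)$. We have the identity
\[
 J(\max\{w,w'\})+J(\min\{w,w'\})=J(w)+J(w').
\]
Since $|\nabla w|\le Cw$ and $|\nabla w'|\le Cw'$, multiplication by $1-\chi$ changes the
energy by at most $C\sup_{\supp\chi}(w+w')^p$. For large $R$ we have
$\min\{w,w'\}\le\delta$, by \eqref{omega} and \eqref{touch}. Hence \eqref{split} gives
\begin{equation}\label{twopeak}
 J(U)\le J(\omega_t)+J(\omega_{t'})+C\sup_{\supp\chi}(w+w')^p-\frac1{2p}\int\min\{w,w'\}^p\,\dd x .
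\end{equation}
The supremum tends to zero as $R\to\infty$, uniformly in $t,t',\xi$. So, for large $R$, we
have $J(U)\le-1$ if $t=1$ or $t'=1$. We also have $J(U)<2m$ unless both $t$ and $t'$ belong
to
\[
 \mathcal T:=\big\{t:\ \al_t>\tfrac12,\ |s_t-1|<2\tau\big\},
\]
because $J(\omega_t)<m$ on the compact set $[0,1]\setminus\mathcal T$.

Let $t,t'\in\mathcal T$, and write $s:=s_t=\hat s_t$ and $s':=s_{t'}=\hat s_{t'}$. By
\eqref{omega},
\[
 w\asymp\Gamma(d_{sR\xi}/s),\qquad w'\asymp\Gamma(d_{s'R\xi_0}/s').
\]
Since $\Fo(\xi)\ge1$, it follows that $w+w'\le C\,\Gamma(R)$ on $\supp\chi$. On the other
hand,
\[
 \min\{w,w'\}\ge c\,\Gamma(R)\qquad\text{in }\uw_{sR+1}(sR\xi)\cap\uw_{s'R+1}(s'R\xi_0).
\]
The volume of this set tends to infinity with $R$, by \eqref{touch} and
Lemma~\ref{lem-volume}. Thus the last term in \eqref{twopeak} prevails over the preceding
one, and $\max J(U)<2m$ for all large $R$.

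Finally, write $y=\lambda R\xi$ with $\lambda\ge0$ and $\xi\in\Sigma$, and define
\[
 \gamma(y,t):=\begin{cases}
 U\big(t\min\{2\lambda,1\},\,t\min\{2-2\lambda,1\},\,\xi\big)&\text{if }\lambda\le1,\\[2pt]
 (1-\chi)\,\omega_t\big(\cdot-(\lambda-1+\hat s_t)R\xi\big)&\text{if }\lambda\ge1 .
 \end{cases}
\]
The two expressions agree for $\lambda=1$, and the first one is independent of $\xi$ for
$\lambda=0$. Hence $\gamma$ is continuous. For $\lambda\ge1$ we have
$J(\gamma(y,t))-J(\omega_t)\to0$ uniformly as $R\to\infty$. Fixing $R$ large enough, we
obtain (i) and (ii).
\end{proof}

We now introduce the damping. For $0<\e<1$ let
\[
 b_\e:=\frac{\e Q}{1+\e Q},\qquad Q(x):=1+|x|^2 .
\]
A direct computation shows that
\begin{equation}\label{b}
 |\nabla b_\e|\le\sqrt\e,\qquad(1+|x|)\,|\nabla b_\e|\le3\,b_\e(1-b_\e).
\end{equation}

\begin{proposition}\label{prop-approx}
For every large integer $k$ there exist $\e_k\in(k^{-2},k^{-1})$, $y_k\in\Rn$ and a
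positive solution $u_k\in\Wo$ of \eqref{damped}, with $a=a_k:=b_{\e_k}(\cdot-y_k)$, such
that
\begin{equation}\label{entropy}
 \limsup_{k\to\infty}\int E_{a_k}(u_k)\,\dd x\le c_0,\qquad
 \lim_{k\to\infty}\int a_k(1-a_k)H(u_k)\,\dd x=0,
\end{equation}
and
\begin{equation}\label{balance}
 \int H(u_k)\nabla a_k\,\dd x=-\lambda_ky_k,\qquad
 \text{where }\lambda_k\ge0,\text{ and }\lambda_k=0\text{ if }|y_k|\le k .
\end{equation}
\end{proposition}

\begin{proof}
Let $\pi(y):=(|y|-k)_+^2$. For $\e\in[k^{-2},k^{-1}]$ consider the $C^1$ functional
\[
 I_\e(y,u):=J(u)+\int b_\e(x-y)H(u)\,\dd x-\frac{\pi(y)}\e,\qquad(y,u)\in\Rn\times\Wo,
\]
which is nondecreasing in $\e$. Let $Z:=\overline{B_{k+1}(0)}\times[0,1]$ and
$\Theta_0(y,t):=(y,\gamma(y,t))$. By Proposition~\ref{prop-family}(ii), the damping term is
at most $C/k$ on $\Theta_0(Z)$. Hence, for large $k$, we have $I_\e\le c_0+C/k\le2m$ on
$\Theta_0(Z)$ and $I_\e\le0$ on $\Theta_0(\prt Z)$. We define
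\[
 c(\e):=\inf_\Theta\max_{\Theta(Z)}I_\e,
\]
where $\Theta=(\Theta^1,\Theta^2):Z\to\Rn\times\Wo$ ranges over the continuous maps which
agree with $\Theta_0$ on $\prt Z$.

By \eqref{split} and \eqref{growth}, there is $r_0>0$ such that $J(u)\ge c\|u\|^p$ for
$\|u\|\le r_0$. In particular $\|\gamma(y,1)\|>r_0$. On $\prt Z$, the linear homotopy
between the maps $(\Theta^1,\|\Theta^2\|-r_0)$ and $(y,t-\frac12)$ therefore has no zeros.
By the Brouwer degree, $\Theta(Z)$ contains a point $(0,u)$ with $\|u\|=r_0$. Thus
\[
 0<c(\e)\le c_0+C/k\le2m .
\]

The function $c$ is nondecreasing, so the integral of $c'$ over $(k^{-2},k^{-1})$ is at
most $2m$. Consequently this interval contains a point of differentiability $\e=\e_k$ with
\[
 c'(\e)<N:=\frac{3m}{\e\log k}.
\]
For small $\tau>0$ we can then choose $\Theta$ with $I_{\e+\tau}\le c(\e)+N\tau$ on
$\Theta(Z)$. Let $S_\tau$ be the subset of $\Theta(Z)$ where $I_\e\ge c(\e)-N\tau$. On
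$S_\tau$ we have $I_{\e+\tau}-I_\e\le2N\tau$, that is,
\begin{equation}\label{quotient}
 \int\frac{Q\,H(u(\cdot+y))}{(1+\e Q)(1+(\e+\tau)Q)}\,\dd x+\frac{\pi(y)}{\e(\e+\tau)}\le2N .
\end{equation}
This bounds $|y|$ and $\int(1-b_\e(x-y))H(u)\,\dd x$, because $2Q\ge1+(\e+\tau)Q$. Since
$I_\e\le c(\e)+N\tau$ on $S_\tau$, \eqref{split} shows that the sets $S_\tau$ are bounded
uniformly in $\tau$.

There is a point, at distance at most $2\sqrt\tau$ from $S_\tau$, where
$|I_\e-c(\e)|\le2N\tau$ and $\|I_\e'\|<8N\sqrt\tau$. Otherwise the quantitative
deformation lemma \cite[Lemma~2.3]{Wi} would deform $\Theta$, keeping it fixed on $\prt Z$,
into a map with values in $\{I_\e\le c(\e)-N\tau\}$. Letting $\tau\to0$, we obtain a
bounded Palais--Smale sequence $(y^j,u^j)$ for $I_\e$ at the level $c(\e)$.

Along a subsequence, $y^j\to y$ and $u^j\to u$ weakly and a.e. We claim that the
convergence is strong. Write $g(s)=h(s)-\frac12|s|^{p-2}s-f(s)$, so that $sf(s)\ge0$ by
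\eqref{split}. Since $1-b_\e$ vanishes at infinity,
\[
 \int\big(1-b_\e(x-y^j)\big)h(u^j)(u^j-u)\,\dd x\to0 .
\]
Moreover $\int f(u^j)u\to\int f(u)u$, so Fatou's lemma gives
$\liminf\int f(u^j)(u^j-u)\ge0$. Applying $\prt_uI_\e(y^j,u^j)$ to $u^j-u$, we find
\[
 \limsup_{j\to\infty}\int\Big(A(\nabla u^j)\cdot\nabla(u^j-u)+\tfrac12|u^j|^{p-2}u^j(u^j-u)\Big)\dd x\le0 .
\]
As $p(A(\xi)-A(\xi'))\cdot(\xi-\xi')=\D(\xi,\xi')+\D(\xi',\xi)$, the claim follows from
\eqref{convex}, together with H\"older's inequality if $p<2$.

Thus $(y_k,u_k):=(y,u)$ is a critical point of $I_\e$ at the level $c(\e)>0$. In
particular $u_k\ne0$. The condition $\prt_uI_\e=0$ is \eqref{damped}, and the condition
$\prt_yI_\e=0$ is \eqref{balance}. Finally, $(y_k,u_k)$ is a limit of points of $S_\tau$,
so \eqref{quotient} and Fatou's lemma give
\[
 \int a_k(1-a_k)H(u_k)\,\dd x+\frac{\pi(y_k)}{\e_k}\le2\e_kN=\frac{6m}{\log k}.
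\]
Since $\int E_{a_k}(u_k)=c(\e_k)+\pi(y_k)/\e_k$, this proves \eqref{entropy}.
\end{proof}

\section{The passage to the limit: proof of Theorems~\ref{main} and \ref{power}}\label{sec:limit}

If $K$ is removable, then $\omega$ itself solves \eqref{P}. So we assume from now on that
$K$ is not removable. Let $u_k$, $a_k$ and $y_k$ be given by
Proposition~\ref{prop-approx}, and write $E_k:=E_{a_k}(u_k)$ and $T_k:=T(u_k)$.

We start with a localized form of \eqref{poh-Rn}. For small $\kappa>0$, a suitable power
of a logarithmic cut-off provides a function $\chi=\chi_\kappa\in C^1_c(\Rn)$ such that
\begin{equation}\label{chi}
 0\le\chi\le1,\quad\chi=1\ \text{ in }B_{1/\kappa}(0)\supset K,\quad
 (1+|x|)|\nabla\chi|\le\kappa\chi^{1/p},\quad\|\nabla\chi\|_{L^n}\le\kappa .
\end{equation}
Let
\[
 X(x):=\varpi(x)\,x,\qquad\varpi(x):=\int_0^1\big(1-\chi(tx)\big)t^{n-1}\,\dd t .
\]
This field vanishes near $K$, and $X-x/n$ is bounded. Moreover $\Div X=1-\chi$ and
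$|x||\nabla\varpi|\le\kappa$, so that $|\nabla X-\frac1n(1-\chi)\,\mathrm{Id}|\le C\kappa$.
By \eqref{balance}, \eqref{b} and \eqref{entropy}, for fixed $\kappa$,
\[
 -\int H(u_k)X\cdot\nabla a_k\,\dd x
 =\frac{\lambda_k|y_k|^2}{n}-\int H(u_k)\Big(X-\frac{y_k}n\Big)\cdot\nabla a_k\,\dd x\ge-o(1)
\]
as $k\to\infty$. Therefore \eqref{poh} yields
\begin{equation}\label{far}
 \int(1-\chi)E_k\,\dd x\ge\frac1n\int(1-\chi)F^p(\nabla u_k)\,\dd x-C\kappa T_k-o(1),
\end{equation}
with $C$ independent of $\kappa$ and $k$.

\begin{lemma}\label{lem-bounded}
The sequence $u_k$ is bounded in $\Wo$.
\end{lemma}

\begin{proof}
We first bound $T_k$. Fix $q_1>p$, with $q_1<q_0$ in case (c), and set
\[
 M_k:=\frac{u_k}{q_1}\big(g(u_k)-a_kh(u_k)\big)-G(u_k)+a_kH(u_k).
\]
We test \eqref{damped} with $\chi u_k/q_1$. By \eqref{chi} and Young's inequality we have
$|u_kA(\nabla u_k)\cdot\nabla\chi|\le C\kappa(F^p(\nabla u_k)+\chi u_k^p)$, and so
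\[
 \int\chi E_k\,\dd x\ge\Big(\frac1p-\frac1{q_1}\Big)\int\chi F^p(\nabla u_k)\,\dd x
 -C\kappa T_k+\int\chi\big(M_k-C\kappa u_k^p\big)\dd x .
\]
Adding \eqref{far} and using \eqref{entropy}, we obtain for small $\kappa$
\begin{equation}\label{Tk}
 c\,T_k+\int\chi\big(M_k-C\kappa u_k^p\big)\dd x\le c_0+o(1).
\end{equation}

In case (c), for large $s$ we have $sg(s)/q_1-G(s)\ge s^p$ and
$g(s)-h(s)=-\frac12s^{p-1}$. Since $g-a_kh=(1-a_k)g+a_k(g-h)$, it follows that
$M_k\ge cu_k^p-C$. Fixing $\kappa$ small enough, we see that $T_k$ is bounded.

In case (b), which occurs only for $p\le n$, we have $|M_k|\le Cu_k^p$. Then \eqref{Tk}
gives $T_k\le C(1+t_k^p)$, where $t_k:=\|u_k\|_{L^p(B)}$ for a fixed ball $B$. Suppose
that $t_k\to\infty$ along a subsequence. The functions $v_k:=u_k/t_k$ have gradients
bounded in $L^p(\Rn)$, and they solve $-\Lp v_k=\Lambda_kv_k^{p-1}$ in $\Om$ with
$|\Lambda_k|\le C$. Hence a subsequence converges to some $v$, weakly in
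$W^{1,p}_\loc(\Rn)$ and strongly in $C^1_\loc(\Om)$. We have $\|v\|_{L^p(B)}=1$, so $v>0$
in $\Om$ by the Harnack inequality, and $u_k\to\infty$ pointwise in $\Om$. By \eqref{b} we
may assume that $a_k$ converges locally uniformly to a constant. Then (b) shows that
$\Lambda_k$ converges pointwise in $\Om$ to a constant $\Lambda$.

Testing the equation of $v$ with $\varphi^p/v^{p-1}$ and using $\D\ge0$, we get
$\Lambda\int\varphi^p\le T(\varphi)$ for all nonnegative $\varphi\in C^1_c(\Om)$. Since
$\Om$ contains arbitrarily large balls, $\Lambda\le0$. Next we test the equation of $v_k$
with $\chi_\kappa\min\{v_k,j\}$, for arbitrary $j>0$ and small $\kappa$, and pass to the
limit. This gives
\[
 \int_{\{v<j\}}\chi_\kappa F^p(\nabla v)\,\dd x
 \le C\,\|\min\{v,j\}\|_{L^{p^*}}\|\nabla v\|_{L^p}^{p-1}\|\nabla\chi_\kappa\|_{L^n}.
\]
The first norm is finite, trivially if $p=n$ and by the Sobolev inequality for $v_k$ if
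$p<n$. Letting $\kappa\to0$ and then $j\to\infty$, we find that $v$ is a positive constant
in $\Rn$. This contradicts Lemma~\ref{lem-removable}. Hence $T_k$ is bounded in this case
too.

It remains to bound $\|u_k\|_{L^p}$. Testing \eqref{damped} with
$\min\{u_k,2\delta-u_k\}_+$ and using \eqref{delta}, we see that the set
$\{\delta/2<u_k<\delta\}$ has measure at most $CT_k$. So the gradient of
$\min\{(u_k-\delta/2)_+,\delta/2\}$ is bounded in $L^1(\Rn)$, and the Sobolev inequality in
$W^{1,1}$ bounds the measure of $\{u_k\ge\delta\}$. It follows that $(u_k-\delta)_+$ is
bounded in $L^q(\Rn)$. Finally, testing with $u_k$ and using \eqref{split} and
\eqref{growth},
\[
 \frac12\int u_k^p\,\dd x\le\int u_kh(u_k)\,\dd x\le C\int(u_k-\delta)_+^q\,\dd x\le C.\qedhere
\]
\end{proof}

By Lemma~\ref{lem-bounded}, the estimates of \S\ref{ssec:local} hold for $u_k$ with
constants independent of $k$. The next lemma shows that the damping disappears wherever
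$u_k$ does not.

\begin{lemma}\label{lem-profile}
Let $x_k=0$ for all $k$, or $|x_k|\to\infty$. Assume that, along a subsequence,
$u_k(\cdot+x_k)$ converges weakly to $w\ne0$. Then, along a further subsequence,
$a_k(x_k)\to0$. Moreover $w$ solves \eqref{P} in $\Om$ in the first case, and in $\Rn$ in
the second.
\end{lemma}

\begin{proof}
By \eqref{b} we may assume that $a_k(\cdot+x_k)$ converges locally uniformly to a constant
$a\in[0,1]$. By the interior estimates, $w$ solves \eqref{damped} with this constant, in
$\Om$ or in $\Rn$ respectively. Testing with $w$ and using \eqref{split}, we get
$(1-a)\int wh(w)>0$. Thus $a<1$ and $\int H(w)>0$. On the other hand,
$a(1-a)\int H(w)=0$ by \eqref{entropy} and Fatou's lemma. Hence $a=0$.
\end{proof}

We can now complete the proof of the existence theorems.

\begin{proof}[Proof of Theorems~\ref{main} and \ref{power}]
Along a subsequence, $u_k$ converges weakly to some $u\in\Wo$. Suppose that $u\neq0$. Then
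$u$ solves \eqref{P} by Lemma~\ref{lem-profile}. Moreover, by lower semicontinuity,
\eqref{entropy} and \eqref{far},
\[
 \int\chi_\kappa E(u)\,\dd x\le\liminf_{k\to\infty}\int\chi_\kappa E_k\,\dd x\le c_0+C\kappa .
\]
Letting $\kappa\to0$ we obtain $J(u)\le c_0<2m$, as required.

It remains to exclude the case $u=0$. In this case \eqref{local} shows that $u_k\to0$ in
$L^\infty_\loc(\Rn)$ and in $W^{1,p}_\loc(\Rn)$. Letting first $k\to\infty$ and then
$\kappa\to0$ in \eqref{far}, we get
\begin{equation}\label{below}
 \limsup_{k\to\infty}T_k\le nc_0<2nm .
\end{equation}
Testing \eqref{damped} with $u_k$ shows that $\int u_kh(u_k)>0$, so there are points
$z_k\in\Om$ with $u_k(z_k)\ge\delta$. Any such sequence tends to infinity. By the interior
estimates and Lemma~\ref{lem-profile}, a subsequence of $u_k(\cdot+z_k)$ converges to a
solution $w$ of \eqref{P} in $\Rn$, and along this subsequence
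\begin{equation}\label{az}
 a_k(z_k)\to0 .
\end{equation}
By \eqref{poh-Rn} we have $T(w)\ge nm$. If there were a second sequence $z_k'$ with
$u_k(z_k')\ge\delta$ and $|z_k'-z_k|$ unbounded, we would obtain $\limsup T_k\ge2nm$,
against \eqref{below}. Hence there is $\rho>0$ such that $u_k\le\delta$ outside
$\uw_\rho(z_k)$ for all large $k$. By the Harnack inequality, $u_k\ge\delta_0>0$ on
$\prt\uw_\rho(z_k)$. Since $h$ vanishes on $[0,2\delta]$, it follows that
$u_k\in\Pk(z_k)$, with $\rho$ and $\delta_0$ independent of $k$.

Let $\chi$ be as in \eqref{force}, so that $H(u_k)=0$ on $\supp\chi$. Applying \eqref{poh}
to the fields $X=(1-\chi)\beta$, $\beta\in\Rn$, and using \eqref{balance}, we find
\[
 \Fc[u_k]=\int H(u_k)\nabla a_k\,\dd x=-\lambda_ky_k .
\]
By Theorem~\ref{repulsion}, $z_k\cdot\Fc[u_k]>0$ for large $k$. Therefore $\lambda_k>0$,
whence $|y_k|>k$, and $z_k\cdot y_k<0$. It follows that $|z_k-y_k|>k$. Since
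$\e_k>k^{-2}$, this gives $a_k(z_k)=b_{\e_k}(z_k-y_k)\ge\frac12$, in contradiction with
\eqref{az}.
\end{proof}

\end{document}
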